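# Eta-invariant of Rockland operators and linking in equivariant K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin and Sternin expressed the fractional part of twice the η-invariant of an elliptic operator with parity conditions as a linking index with the orientation bundle. We prove a linking formula for the invariant itself. It holds for hypoelliptic (Rockland) operators on all closed filtered manifolds, equivariantly under a compact Lie group. We also obtain a fixed point formula that requires parity only on the fixed components of positive dimension. For elliptic operators this requirement cannot be dropped. Rockland operators on orientable manifolds are constructed whose η-invariants have arbitrarily large denominators.

**Keywords:** eta-invariant, Rockland operator, equivariant K-theory, linking index, tangent groupoid

**2020 AMS classification:** Primary 58J28, 19K56; Secondary 19L47, 58J22, 35H10

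## Introduction

As a rule, the η-invariant of Atiyah, Patodi and Singer [1] varies with the lower-order terms of the operator. Gilkey [11] found that, modulo integers, it does not vary when $A$ is an elliptic self-adjoint differential operator and $\operatorname{ord}A+\dim M$ is odd. He had earlier treated Dirac operators on $pin^c$ manifolds [10], and Zhang [22] gave a topological index for their real counterparts by means of projective spaces. For general elliptic operators, Savin, Schulze and Sternin [19] wrote the fractional part $\{\eta(A)\}$ as the index modulo $2^N$ of an auxiliary operator. Savin and Sternin [20] then related it to orientability:
$$\{2\eta(A)\}=[\sigma(A)]\cap(1-[\Lambda]).\tag{1}$$
Here $\Lambda$ is the orientation bundle and $\cap$ is the linking form in $K$-theory.

Formula (1) loses a factor of two, depends on ellipticity, and ignores symmetries. Beyond ellipticity, Haller [12] defined the η-invariant of Rockland operators, proved regularity under a parity condition, and studied its variation. The equivariant invariant $\eta_g$ was studied by Donnelly [7], and Liu and Ma [15] localized it for Dirac operators with a circle action. We know of no counterpart of (1) in either setting.

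The present paper removes all three restrictions. For a Rockland operator invariant under a compact Lie group $G$ and satisfying the parity condition at every $g\in G$, we prove
$$\{\eta(A)\}=f_![\sigma(A)]_\Lambda\cap e(\gamma)\ \in\ R(G)\otimes\mathbb Q/\mathbb Z.\tag{2}$$
Now $\Lambda$ is the orientation bundle of the *odd-weight part* of $TM$. The map $f$ classifies it, $e(\gamma)$ is an Euler class of the tautological line bundle, and $[\sigma(A)]_\Lambda$ refines the symbol class. Doubling (2) gives (1). For an arbitrary action, we compute $\eta_g(A)$ modulo virtual characters at all $g$ whose fixed components of positive dimension satisfy the parity condition.

Several ideas are borrowed. The η-invariant as a winding number is due to Melrose [16], and its use with $K^1_{\mathbb Z_2}(T^*M)$ was suggested in [19]. Our uniqueness argument is modelled on the dimension functional of Savin and Sternin. The deformations in Lemma 3 come from van Erp [8] and Mohsen [18]. Section 4 adapts the Clifford algebra methods of [13, 20].

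The paper is arranged as follows. Section 1 assigns to the operator a class on the tangent groupoid, and Section 2 recovers the η-invariant from this class. Section 3 proves the fixed point formula. The refined symbol is constructed in Section 4, and the main theorem is proved in Section 5. Section 6 examines how far the parity condition can be relaxed. The last section contains examples.

## 1. Rockland operators and the tangent groupoid

**1.** A *filtered manifold* carries subbundles $0=T^0\subset\dots\subset T^r=TM$ such that brackets of sections of $T^i$ and $T^j$ lie in $T^{i+j}$. Put $\mathfrak t_j=T^j/T^{j-1}$. The fibres of $\bigoplus\mathfrak t_j$ are graded nilpotent Lie algebras. Let $\mathcal TM$ be the bundle of the corresponding simply connected groups, and let $\delta_t$, $t\in\mathbb R$, multiply $\mathfrak t_j$ by $t^j$.

Throughout, $M$ is closed and a compact Lie group $G$ acts preserving the filtration. An invariant metric identifies $\bigoplus\mathfrak t_j$, $TM$ and $T^*M$. Set
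$$Q=\sum_j j\operatorname{rk}\mathfrak t_j,\qquad V=\bigoplus_{j\ \mathrm{odd}}\mathfrak t_j,\qquad \Lambda=\det V.$$

Sections of $T^j$ are given order $j$. The principal symbol of a differential operator is then a family of invariant operators on the groups $\mathcal T_xM$. The operator is *Rockland* if its symbol is injective on the smooth vectors of each nontrivial irreducible unitary representation. For the trivial filtration ($r=1$) this means elliptic, $Q=\dim M$, and $\Lambda$ is the orientation bundle.

Let $A$ be a $G$-invariant, formally self-adjoint Rockland differential operator of order $m\ge1$ in a Hermitian $G$-bundle $E$. It is essentially self-adjoint with discrete spectrum [5]. Put
$$\eta_g(A,s)=\sum_{\lambda\ne0}\frac{\operatorname{sgn}\lambda}{|\lambda|^{s}}\operatorname{tr}(g|\ker(A-\lambda)),\qquad \eta_g(A)=\frac{\eta_g(A,0)+\operatorname{tr}(g|\ker A)}2.$$
The continuation to $s=0$ is justified below. For a component $F$ of the fixed set $M^g$, let $Q(F)=\sum j\operatorname{rk}(\mathfrak t_j|_F)^g$. The *parity set* is
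$$\Sigma=\{g\in G:\ m+Q(F)\text{ is odd for every component }F\subset M^g\}.$$

**2.** The tangent groupoid $\mathbb G=(\mathcal TM\times\{0\})\sqcup(M\times M\times\mathbb R^\times)$ is a Lie groupoid [9]. An invariant graded connection gives a chart
$$\kappa(x,v,h)=(\exp_x\delta_hv,x,h),\qquad\kappa(x,v,0)=v,$$
defined for small $\delta_hv$. The automorphisms $\alpha_t(y,x,h)=(y,x,h/t)$, $t\in\mathbb R^\times$, read $(x,v,h)\mapsto(x,\delta_tv,h/t)$ in this chart. Together with $G$, the involution $\alpha=\alpha_{-1}$ defines an action of $\Gamma=G\times\mathbb Z_2$.

A function $f\in C_c(\mathbb G)$ defines operators $f_h$ with kernels $|h|^{-Q}f(y,x,h)$. Let $B$ be the completion in the norm $\sup_{h\ne0}\|f_h\|$. By amenability there is an exact sequence
$$0\to C_0(\mathbb R^\times)\otimes\mathcal K\to B\to C^*(\mathcal TM)\to0.\tag{3}$$
We embed $E$ in a product $G$-bundle and suppress matrix coefficients.

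We use the following facts about the algebra of essentially homogeneous distributions on $\mathbb G$ ([9], with [5] for the last one).

- Orders add under products, and the smooth functions form a two-sided ideal.
- Elements of sufficiently negative order are of class $C^j$, for any prescribed $j$.
- The family $h^mA$ extends to a differential operator $\mathbb A$ in this algebra, equal to $\sigma(A)$ at $h=0$.
- There are $b_0$ of order $-m$ and $a$ of order $-1$ with $\mathbb Ab_0=1-ha$ modulo smooth functions.

An odd power of $A$ has the same η-invariant and the same parity of order. We may therefore take $m$ as large as we need.

**Lemma 1.** *Let $m$ be large. For all $T,\theta>0$ there are $G$-invariant $b,w\in C_c^{Q+2}(\mathbb G)$ such that $\|w\|<\theta$ and $(\mathbb A+i)b=1-w$ for $|h|\le T$.*

*Proof.* We work over $|h|\le T+1$, and cut off and average over $G$ at the end. A finite Neumann series built from $b_0$ gives $(\mathbb A+i)b_1=1-w_1$ with $b_1\in C_c^{Q+2}$ and $w_1\in C_c^{Q+2+m}$. It suffices to show that $(\mathbb A+i)C_c^\infty$ is dense, since a smooth correction of $b_1$ then makes the remainder small.

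Otherwise its closure is a proper right ideal, annihilated by some state $\omega$. This ideal contains $(1-w_1)f$ for all $f$. Hence $\omega(w_1f)=\omega(f)$, and so $\omega(w_1w_1^*)=1$. By $C^m$-approximation the ideal also contains $(\mathbb A+i)w_1^*$. Thus
$$0=\omega\big(w_1(\mathbb A+i)w_1^*\big)=\omega(w_1\mathbb Aw_1^*)+i.$$
The first term on the right is real, a contradiction. ∎

**3.** Let $\varepsilon$ be the sign representation of $\mathbb Z_2$, and let $\mathbb R_m$ be the line with involution $(-1)^m$. Let $\Pi$ be the projection onto $\ker A$. Choose a smooth even function $\psi\ge0$, zero near $0$ and one near infinity, and put $\mathbb A'_h=h^m(A+\psi(h)\Pi)$.

By Lemma 1, $(\mathbb A+i)^{-1}=b(1-w)^{-1}$ over bounded intervals. Consequently the functional calculus of $\mathbb A'$ is a $\Gamma$-homomorphism $C_0(\mathbb R_m)\to B$. It carries the equivariant Bott element $t+i\lambda$ of $\mathbb R_m\times\mathbb R_m$ to a class
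$$[A]\in K_0^\Gamma(B\otimes C_0(\mathbb R_m)).$$
The linear homotopy from $t$ to $t^N$ shows that odd powers of $A$ give the same class.

We normalize the suspension isomorphism so that, when the involution is forgotten, $[A]$ becomes the class in $K_1^G(B)$ of the Cayley transform
$$u_A=(\mathbb A'-i)(\mathbb A'+i)^{-1}.$$

## 2. Eta-invariant as a winding number

**1.** For $h>0$ write $t_g(f,h)=\operatorname{Tr}(gf_h)+(-1)^m\operatorname{Tr}(gf_{-h})$.

**Lemma 2.** *Let $g\in\Sigma$ and $f=b(1-w)^{-1}$, where $b,w\in C_c^{Q+1}(\mathbb G)$ and $\|w\|\le\theta<1$. Then*
$$t_g(f,h)=\sum_{j=1}^Qc_jh^{-j}+O(h),\qquad h\to+0.\tag{4}$$
*The estimate is uniform for $b,w$ in bounded sets with fixed compact support.*

*Proof.* a) *Growth of supports.* Put $\|v\|=\sum|v_j|^{1/j}$. For small $r_0$, let $\varrho(\exp_xv,x)=\|v\|$ when $\|v\|\le r_0$, and let $\varrho=r_0$ elsewhere on $M\times M$. Define $\ell(y,x,h)=\varrho(y,x)/|h|$, and $\ell(v)=\|v\|$ at $h=0$.

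The function $\ell$ is continuous, vanishes exactly on the units, and satisfies $\ell\circ\alpha_t=|t|\ell$. The composable pairs with $\max(\ell(a),\ell(a'))=1$ form a compact set. By homogeneity, $\ell(aa')\le C\max(\ell(a),\ell(a'))$. Splitting a product into halves repeatedly, we get
$$\ell(a_1\cdots a_n)\le Cn^c\max\ell(a_i).\tag{5}$$

b) *Functions supported in $\{\ell\le1\}$.* Let $f$ be such a function of class $C^{Q+1}$, and let $|h|\le h_0$ with $h_0$ small. In
$$\operatorname{Tr}(gf_h)=|h|^{-Q}\int_M\operatorname{tr}\,gf(g^{-1}x,x,h)\,dx$$
only a tubular neighbourhood of $M^g$ contributes. Near a component $F$ substitute $x=\exp_y\delta_hv$, with $y\in F$ and $v$ normal to $F$. The Jacobian is $|h|^{Q-Q(F)}$ times a smooth function, and
$$(g^{-1}x,x,h)=\kappa(y,g^{-1}v,h)\,\kappa(y,v,h)^{-1}.\tag{6}$$
The right side is smooth through $h=0$ and is a unit only for $v=0$. By homogeneity and compactness, its $\ell$-value is at least $c\|v\|$. Thus $v$ stays bounded, and
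$$\operatorname{Tr}(gf_h)=\sum_F|h|^{-Q(F)}\varphi_F(h),\qquad\|\varphi_F\|_{C^{Q+1}}\le C\|f\|_{C^{Q+1}}.$$
In $t_g(f,h)$, the Taylor coefficient of $\varphi_F$ of degree $Q(F)$ is multiplied by $1+(-1)^{m+Q(F)}=0$. This proves (4) for such $f$.

c) *Summation of the series $\sum bw^n$.* For $R\ge1$ put $f^R=R^Qf\circ\alpha_R$, so that $f^R_h=f_{h/R}$. Take $R=C(n+1)^c$. By (5), all partial products in $b^R(w^R)^n$ are supported in $\{\ell\le1/2\}$. Over $|h|\le h_0$, the $C^{Q+1}$-norms of $b^R$ and $w^R$ grow polynomially in $n$.

On the source fibre over $(x,h)$, left convolution by these factors may therefore be cut off to the ball $\|v\|\le1$. Transfer it unitarily to the $L^2$-space of this ball, locally in $x$. The operator obtained from $w^R$ has norm at most $\theta$. The $(x,h)$-derivatives of both operators up to order $Q+1$ have polynomially bounded norms. Derivatives in $v$ fall on the kernel of the leftmost factor. The Leibniz rule now gives
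$$\|(bw^n)^R\|_{C^{Q+1}}\le C(n+1)^{c'}\theta^n .$$

By b), formula (4) holds for $bw^n$ on $0<h\le h_0/R$, with coefficients and remainder constant $O((n+1)^{c''}\theta^n)$. It persists on $h_0/R\le h\le1$ after enlarging $c''$, because there $1/h$ and the trace norms of $b_{\pm h}$ are polynomially bounded in $n$. It remains to sum over $n$. ∎

**2.** Let $u\in1+C_c^{Q+2}(\mathbb G)$ be $G$-invariant and invertible in $1+B$. Choose an invariant $u'\in1+C_c^\infty$ with $\|1-uu'\|<1/2$. Then $u^{-1}=u'(1-w)^{-1}$, where $w=1-uu'$. Since $-h\partial_h$ generates the rescaling $f\mapsto f^R$, we have $h\partial_hu\in C_c^{Q+1}$. For $g\in\Sigma$, Lemma 2 allows us to define
$$\tau_g(u)=\frac1{4\pi i}\operatorname*{f.p.}_{\delta\to0}\int_\delta^\infty t_g\big((h\partial_hu)u^{-1},h\big)\frac{dh}h,$$
where f.p. denotes the constant term of the expansion in $\delta$.

**Proposition 1.** *For $g\in\Sigma$, this defines a homomorphism $\tau_g:K_1^G(B)\to\mathbb C$ with $\tau_g(\chi z)=\chi(g)\tau_g(z)$ for $\chi\in R(G)$. The function $\eta_g(A,s)$ is regular at $0$, and $\tau_g[u_A]=\eta_g(A)$.*

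*Proof.* Additivity and the module property follow from the properties of the trace. Any homotopy can be replaced by a polygonal one, on each segment of which one approximate inverse $u'$ suffices. Along such a segment,
$$\partial_t\operatorname{Tr}\big(g(h\partial_hu)u^{-1}\big)=h\partial_h\operatorname{Tr}\big(g(\partial_tu)u^{-1}\big).$$
The integral over $[\delta,\infty)$ therefore changes by $-\int t_g((\partial_tu)u^{-1},\delta)\,dt$. By (4) this has no constant term, so $\tau_g$ is homotopy invariant.

In Lemma 1 we have $\|b_h\|_{HS}^2=O(h^{-Q})$. Hence $A$ has $O(R^{Q/m})$ eigenvalues in $[-R,R]$. Taking $m>Q$, we see that $u_A\to1$ in trace norm as $|h|\to\infty$. Cutting off $u_A-1$ at large $|h|$ changes neither its class nor the integral. The cut-off element has the form
$$1-2ib(1-w)^{-1}=(1-w-2ib)(1-w)^{-1},$$
where the cut-off and the term with $\Pi$ have been absorbed in $b$. Thus $\tau_g[u_A]$ is given by the same integral applied to $u_A$.

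The kernel of $A$ contributes $\frac12\operatorname{tr}(g|\ker A)$. The rest contributes $\operatorname{f.p.}\int_0^\infty S(h)\,dh/h$, where
$$S(h)=\frac m\pi\sum_{\lambda\ne0}\frac{h^m\lambda}{1+h^{2m}\lambda^2}\operatorname{tr}(g|\ker(A-\lambda)).$$
For $Q/m<\operatorname{Re}s<1$,
$$\int_0^\infty h^{ms}S(h)\frac{dh}h=\frac{\eta_g(A,s)}{2\cos(\pi s/2)}.$$
Since $S$ has an expansion (4), the left side continues regularly to $s=0$, where its value is the finite part. ∎

## 3. Localization and the fixed point formula

**1.** All $K$-groups of spaces have compact supports. Let $X=T^*M\times\mathbb R_m$, with the involution $\alpha=\delta_{-1}\times(-1)^m$. Denote by $p_!\in KK^G(C_0(T^*M),\mathbb C)$ the topological index [2].

Multiplying the Lie brackets by $s\in[0,1]$ deforms $TM$ into $\mathcal TM$. This gives
$$\phi=\mathrm{ev}_1\circ\mathrm{ev}_0^{-1}\in KK^\Gamma(C_0(T^*M),C^*(\mathcal TM)).$$
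In the same way, the part $0\le h\le1$ of $\mathbb G$ gives $\operatorname{ind}\in KK^G(C^*(\mathcal TM),\mathbb C)$.

**Lemma 3.** *The class $\phi$ induces an isomorphism $K_\Gamma^*(X)\simeq K^\Gamma_*(C^*(\mathcal TM)\otimes C_0(\mathbb R_m))$, and $\operatorname{ind}\circ\phi=p_!$ in $KK^G$.*

*Proof.* Let a compact Lie group $K$ act on a simply connected nilpotent group $N$. The deformation of $\mathfrak n\rtimes K$ into $N\rtimes K$ induces an isomorphism in $K$-theory; this is the Connes–Kasparov isomorphism ([4, II.10], [3]). Apply it to $N=\mathcal T_xM\times\mathbb R_m$ and $K=G_x\times\mathbb Z_2$. By Morita equivalence, all fibres of the $C(M/G)$-algebra $(\ker\mathrm{ev}_1\otimes C_0(\mathbb R_m))\rtimes\Gamma$ have zero $K$-theory. The base is a finite polyhedron, so the Mayer–Vietoris sequence and continuity of $K$-theory give the same for the whole algebra. This proves the first claim.

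The adiabatic groupoid of $\mathbb G|_{[0,1]}$ is a family over the square $0\le h,s\le1$. Its sides $h=0$ and $s=1$ define $\phi$ and $\operatorname{ind}$. The side $s=0$ is the constant family $TM$, and the side $h=1$ is Connes' tangent groupoid. Evaluation at $(0,0)$ is a $KK^G$-equivalence, so both routes to $(1,1)$ give the same class.

Hence $\operatorname{ind}\circ\phi$ is the classical analytic index class, which equals $p_!$ (see [4, 6]). The equivariant form of this equality follows from the index theorem for $G$-families [2]: by Poincaré duality [14], a class is determined by the map $K_G(T^*M\times M)\to K_G(M)$ that it induces. ∎

The *symbol class* $[\sigma(A)]\in K_\Gamma(X)$ is the preimage under $\phi$ of the restriction of $[A]$ to $h=0$. It depends only on $\sigma(A)$. If the groups $\mathcal T_xM$ are abelian, it is the difference element of
$$\sigma(A)+i\lambda:\ E\to E\otimes\varepsilon^m.$$

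**2.** The category $KK^\Gamma$ is triangulated, and semisplit extensions give exact triangles [17]. Let $\mathcal D$ be a separable $\Gamma$-algebra and let $\iota\in KK^G(\mathcal D,C_0(\mathbb R))$. By Frobenius reciprocity, $\iota$ is a $\Gamma$-morphism
$$C_0(\mathbb R_+)\otimes\mathcal D\to\mathcal J=C_0(\mathbb Z_2\times\mathbb R_+\times\mathbb R),\qquad \mathbb R_+=(0,\infty).$$
Complete it to a triangle $\mathcal J\to\mathcal E\to\mathcal D$. The winding number on $\mathbb R_+$ identifies $K_0^\Gamma(\mathcal J)$ with $R(G)$, and $K_1^\Gamma(\mathcal J)=0$. We obtain an exact sequence of $R(\Gamma)$-modules
$$K_1^\Gamma(\mathcal D)\to R(G)\to K_0^\Gamma(\mathcal E)\to K_0^\Gamma(\mathcal D)\to0,\tag{7}$$
in which $\varepsilon$ acts trivially on $R(G)$.

Let $H$ be the closed subgroup generated by $g$. Call $\mathcal D$ *negligible at $g$* if $K_*^{H\times\mathbb Z_2}(\mathcal D)$ vanishes after inverting all virtual characters $\rho$ with $\rho(g,1)\ne0$. In this case (7), written for $H$, yields a unique homomorphism $d_g:K_0^{H\times\mathbb Z_2}(\mathcal E)\to\mathbb C$ such that
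$$d_g(\rho z)=\rho(g,1)d_g(z),\qquad d_g(\chi)=\chi(g)\quad(\chi\in R(H)).\tag{8}$$

Suppose that $\mathcal D$ is negligible at all $g\in\Sigma$. Lift $x\in K_0^\Gamma(\mathcal D)$ to $\hat x\in K_0^\Gamma(\mathcal E)$. The function $g\mapsto d_g(\hat x)$ on $\Sigma$ is determined by $x$ up to a virtual character of $G$. Denote its class by $d(x)$.

This class is *natural*: if $\Psi\in KK^\Gamma(\mathcal D,\mathcal D')$ joins two such algebras and $\iota'\circ\Psi=\iota$ in $KK^G$, then $d(\Psi_*x)=d(x)$. Indeed, $\Psi$ and the identity of $\mathcal J$ extend to a morphism of triangles, which preserves $d_g$ by uniqueness.

**Proposition 2.** *The algebra $C_0(X)$ is negligible at every $g\in\Sigma$. For $\iota=p_!\otimes1$, the function $g\mapsto\eta_g(A)$ represents $d[\sigma(A)]$.*

*Proof.* By the localization theorem [21] we may replace $X$ by $X^g$, whose $K$-groups are $R(H)\otimes K^*_{\mathbb Z_2}(X^g)$. Over a component $F$, the involution of the vector bundle $X^g$ has determinant $(-1)^{m+Q(F)}=-1$. It therefore acts as $-1$ on $K^*(X^g)\otimes\mathbb Q$, and the forgetful map from $K_{\mathbb Z_2}^*(X^g)$ has torsion image. Forgetting followed by induction is multiplication by $1+\varepsilon$. Hence some $n(1+\varepsilon)$ with $n>0$ annihilates these groups, and its value at $(g,1)$ is $2n\ne0$.

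Tensor (3) with $C_0(\mathbb R_m)$. The extension is equivariantly semisplit, since its quotient is nuclear and $\Gamma$ is compact. Its ideal is Morita equivalent to $\mathcal J$, and its part $h\ge0$ has boundary class $\operatorname{ind}\otimes1$. So it realizes the triangle of $\operatorname{ind}\otimes1$.

Forget the involution and apply $\tau_g$ for the group $H$. An element $\chi\in R(H)$ becomes a pair of loops with winding numbers $\chi$ and $(-1)^m\chi$ in the variable $|h|$. Hence $\tau_g$ satisfies (8) and equals $d_g$. Now apply Proposition 1 to the lift $[A]$, and use naturality with respect to $\phi$. ∎

**3.** The same triangle has a geometric model. Embed $M$ in an orthogonal representation $U$, with normal bundle $\nu$. Let $Y=X\oplus(\nu\otimes\mathbb C)$, with $\alpha$ acting trivially on the second summand. As a $G$-space, $Y$ is an open subset of $TU\times\mathbb R$. Put
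$$Z_+=(Y\times\{0\})\cup(TU\times\mathbb R\times\mathbb R_+)\subset TU\times\mathbb R\times[0,\infty).$$
Glue two copies of $Z_+$ along their boundary $Y$ by $\alpha$. The result is a $\Gamma$-manifold $Z\supset Y$, whose involution exchanges the copies.

The generator $1\in R(G)\simeq K_G(TU\times\mathbb R\times\mathbb R_+)$ is a Bott class. Orient $Z_+^g$ so that the equivariant Chern character $\operatorname{ch}_g$ of this class has integral $+\det(1-g|U/U^g)$. For $g\in\Sigma$, the map $\alpha$ reverses the orientation of $Y^g$. Hence the two equally oriented halves define an orientation of $Z^g$.

**Theorem 1** (fixed point formula). *The Thom image of $[\sigma(A)]$ in $K_\Gamma(Y)$ extends to a class $\hat x\in K_\Gamma(Z)$. For every such extension there is one virtual character $\chi\in R(G)$ such that, for all $g\in\Sigma$,*
$$\eta_g(A)=\chi(g)+\frac1{2\det(1-g|U/U^g)}\int_{Z^g}\operatorname{ch}_g\hat x.\tag{9}$$

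*Proof.* The boundary class of the pair $(Z_+,Y)$ is induced by the inclusion $Y\subset TU\times\mathbb R$. After the Thom and Bott isomorphisms this is $p_!\otimes1$, by the definition of $p_!$. Thus $C_0(Z)$ can serve as $\mathcal E$, and $\hat x$ exists by (7).

The integral term in (9) satisfies (8), the factor $2$ accounting for the two halves. It therefore equals $d_g(\hat x)$, and Proposition 2 applies. ∎

## 4. Parity involution and orientability

In this section $m+Q$ is odd. Let $X_0$ denote $X$ with the trivial involution. For a real bundle $N$, let $N\varepsilon$ denote $N$ with the involution $-1$.

On the total space of $\Lambda$, multiplication by the point of the fibre is a map $\mathbb C\to\Lambda\otimes\mathbb C$. It defines the *Euler class* $e(\Lambda)\in K(\Lambda)$, which restricts to $1-\Lambda$ on the zero section. The same map defines $\tilde e(\Lambda)\in K_\Gamma(\Lambda\varepsilon)$, which restricts to $1-\Lambda\varepsilon$.

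**Lemma 4.** *Let $\Lambda$ be a real $G$-line bundle over a locally compact space $S$ with trivial involution. Multiplication by $\tilde e(\Lambda)$ is an isomorphism $K_G^*(S)\to K_\Gamma^*(\Lambda\varepsilon)$. For compact $S$,*
$$2e(\Lambda)=(1-\Lambda)e(\Lambda).\tag{10}$$

*Proof.* The involution acts freely on the unit sphere bundle, with quotient $S$. Restriction from the ball bundle to the sphere bundle is therefore the map
$$K_G^*(S)\oplus K_G^*(S)\varepsilon\to K_G^*(S),\qquad a+b\varepsilon\mapsto a+b\Lambda.$$
It is onto, with kernel $K_G^*(S)(1-\Lambda\varepsilon)$. The exact sequence of the pair gives the isomorphism. Since $(\varepsilon+\Lambda)(1-\Lambda\varepsilon)=0$, we get $(\varepsilon+\Lambda)\tilde e(\Lambda)=0$. Forgetting the involution gives (10). ∎

**Proposition 3.** *There is a $KK^\Gamma$-equivalence*
$$C_0(X)\to C_0(X_0\oplus\Lambda\oplus\Lambda\varepsilon)$$
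*which in $KK^G$ is the Thom isomorphism of $\Lambda\otimes\mathbb C$.*

*Proof.* Let $N$ be a $G$-bundle of rank $2l$ with an invariant orientation. The Thom class of $N\otimes\mathbb C=N\oplus N$ is $c(v_1)+c'(v_2)$, where $c,c'$ are anticommuting Clifford actions on the exterior algebra. The volume element $\beta=i^lc(e_1)\cdots c(e_{2l})$ is an even invariant involution. It anticommutes with $c$ and commutes with $c'$. Letting $\mathbb Z_2$ act by $\beta$, we obtain a $\Gamma$-equivariant Thom class for $N\varepsilon\oplus N$. Thus there are equivalences
$$C_0(N\varepsilon)\to C_0(N\varepsilon\oplus N\oplus N)\leftarrow C_0(N).$$

In $KK^G$ these two arrows differ by a cyclic permutation of the summands, which is homotopic to the identity through $SO(3)$. Hence the resulting equivalence $C_0(N\varepsilon)\to C_0(N)$ is the identity in $KK^G$. The same holds after adding any $\Gamma$-bundle to both sides.

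Now write $X=W_+\oplus W_-\varepsilon$. The rank of $W_-$ is congruent to $m+Q$, hence odd, and $\det W_-=\Lambda$. Apply the Thom isomorphism of the complex line bundle $\Lambda\varepsilon\oplus\Lambda\varepsilon$, and then the preceding equivalence with $N=W_-\oplus\Lambda$. ∎

**Definition.** The *refined symbol* $[\sigma(A)]_\Lambda\in K_G(X_0\oplus\Lambda)=K_G^1(T^*M\oplus\Lambda)$ is the unique class whose product with $\tilde e(\Lambda)$ corresponds to $[\sigma(A)]$.

Let $\bar\sigma\in K_G^1(T^*M)$ be $[\sigma(A)]$ with the involution forgotten. For elliptic $A$ this is the usual symbol class. Suppressing the Thom isomorphism, we have
$$\bar\sigma=[\sigma(A)]_\Lambda\cdot e(\Lambda).\tag{11}$$

## 5. The main theorem

At a point of $F\subset M^g$, the element $g$ acts on $\Lambda$ by $(-1)^{Q-Q(F)}$. Thus $\Sigma=G$ exactly when $m+Q$ is odd and all stabilizers act trivially on $\Lambda$. Assume this.

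Then $\Lambda$ descends to the polyhedron $M/G$. So $\Lambda\simeq f^*\gamma$ for a smooth invariant map $f:M\to P=\mathbb{RP}^{2k+1}$, where $\gamma$ is the tautological bundle. One can always take $k=\lfloor\frac12\dim M/G\rfloor$. An embedding $M\subset P\times U$ defines the direct image
$$f_!:K_G^1(T^*M\oplus\Lambda)\to K_G^1(T^*P\oplus\gamma).$$

The rational cohomology of $P$ twisted by $\gamma$ vanishes, so the groups $K^*(T^*P\oplus\gamma)$ are finite. Each $z\in K_G^1(T^*P\oplus\gamma)$ is therefore the Bockstein image $\partial z'$ of a unique class $z'$ with coefficients in $\mathbb Q/\mathbb Z$. Following [20], define the *linking index*
$$z\cap e(\gamma)=p_!\big(z'e(\gamma)\big)\in R(G)\otimes\mathbb Q/\mathbb Z,$$
where the Thom isomorphism of $\gamma\oplus\gamma$ is understood.

**Theorem 2.** *Let $A$ be an invariant self-adjoint Rockland differential operator, and let $\Sigma=G$. Then the function $\eta(A):g\mapsto\eta_g(A)$ belongs to $2^{-k-1}R(G)$, and*
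$$\{\eta(A)\}=f_![\sigma(A)]_\Lambda\cap e(\gamma).$$

*Proof.* Put $X_P=T^*P\oplus\mathbb R\oplus\gamma\oplus\gamma\varepsilon$. By Lemma 4 its equivariant $K$-groups are torsion, so $C_0(X_P)$ is negligible at every $g$. Equip it with the class $\iota$ given by the inverse Thom isomorphism followed by $p_!\otimes1$.

Proposition 3 and $f_!$ define a $KK^\Gamma$-morphism $C_0(X)\to C_0(X_P)$. It commutes with $\iota$ by functoriality of direct images. By Proposition 2 and naturality, $\eta(A)$ represents $d(x)$, where
$$x=z\,\tilde e(\gamma),\qquad z=f_![\sigma(A)]_\Lambda.$$

Represent $z'$ with coefficients in some $\mathbb Z_n$, and put $x'=z'\tilde e(\gamma)$. Then $\partial x'=x$. Moreover, $\iota(x')=p_!(z'e(\gamma))$ is the reduction modulo $n$ of some $\chi\in R(G)$.

Regard $x'$ as a morphism from the cone of multiplication by $n$. The pair $(\chi,x')$ extends to a morphism of triangles, whose remaining component is a lift $\hat x$ of $x$ with $n\hat x=\chi$. This fixes the sign convention for $\partial$. It is that of [20], where an operator $n\widehat L\to C^\infty(M,F)$ has Bockstein $[L]$.

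By (8), $d_g(\hat x)=\chi(g)/n$, which proves the formula. Finally, $e(\gamma)$ lies in
$$K(\gamma)=\widetilde K(\mathbb{RP}^{2k+2})=\mathbb Z_{2^{k+1}},$$
which gives the denominator. ∎

**Corollary 1.** *Under the same assumptions, $\bar\sigma$ is a torsion class and $\{2\eta(A)\}=\bar\sigma\cap(1-\Lambda)$.*

*Proof.* By (11), $\bar\sigma$ is torsion and $\partial(z'e(\gamma))=f_!\bar\sigma$. By (10),
$$\{2\eta(A)\}=p_!\big(z'e(\gamma)(1-\gamma)\big)=f_!\bar\sigma\cap(1-\gamma).$$
Since $1-\gamma$ is torsion, any Bockstein preimage of $f_!\bar\sigma$ may be used here. Take the direct image of a preimage of $\bar\sigma$ and apply the projection formula. ∎

For the trivial group and the trivial filtration this is (1). It also covers the subspaces of [20]: by polynomial approximation, their symbols are homotopic to those of spectral subspaces of differential operators.

**Corollary 2.** *If $m+Q$ is odd and $V$ has an invariant orientation, then $2\eta(A)$ is a virtual character.*

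Indeed, $f$ can be taken constant, with $k=0$.

## 6. Limits of the parity condition

**1.** On a component of positive dimension the condition is needed.

**Proposition 4.** *Let the filtration be trivial, and let $M^g$ have a component of positive dimension congruent to $m$ modulo $2$. Then there are invariant elliptic self-adjoint operators $A_c$, $c\ge0$, of order congruent to $m$ and with a common principal symbol, such that $\eta_g(A_c)$ is a nonconstant affine function of $c$.*

*Proof.* Let $n$ be the largest such dimension, and take $N>n$ of the same parity. On differential forms put
$$A_c=(d+d^*)^N+c\,\Delta_0^{(N-n)/2},$$
where $\Delta_0$ is the Laplacian on functions, extended by zero. Let
$$\zeta(z)=\sum_{\mu>0}\mu^{-z}\operatorname{tr}(g|\ker(\Delta_0-\mu^2)).$$
In the equivariant heat expansion [7], each component $F$ contributes to $\zeta$ at most simple poles at $\dim F-2j$, $j\ge0$. The residue at $\dim F>0$ is positive. Hence $\operatorname{Res}_{z=n}\zeta>0$, and there is no larger pole of the same parity.

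For even $N$, the eigenvalue $\mu^N$ on functions becomes $\mu^N(1+c\mu^{-n})$. For odd $N$, the pair $\pm\mu^N$ becomes $\pm\mu^Ne^{\pm a}$, where $2\sinh a=c\mu^{-n}$. The other eigenvalues do not move. Expand in powers of $\mu^{-n}$, noting that only odd powers occur in the second case. In both cases
$$\eta_g(A_c,s)-\eta_g(A_0,s)=-sc\,\zeta(Ns+n)+O(s).$$
Thus $\eta_g(A_c)=\eta_g(A_0)-\frac c{2N}\operatorname{Res}_{z=n}\zeta$. ∎

Since $R(G)$ is countable, the principal symbol does not determine $\eta_g$ modulo characters at such $g$.

**2.** One case remains: isolated fixed points for even $m$. Let $m$ be even, and let $\Sigma'$ consist of those $g$ for which $Q(F)$ is odd whenever $\dim F>0$.

Let $\pi_y$ be the trivial representation of $\mathcal T_yM$. For a closed set $S\subset M$, let $B^S=\bigcap_{y\in S}\ker\pi_y$. The unitary $u=u_Au_{-A^2}$ is $\Gamma$-invariant and lies in $1+B^M$. By Lemma 3 and the five lemma, its restriction to $h=0$ defines a class in $K_\Gamma((T^*M\setminus0)\times\mathbb R)$ depending only on $\sigma(A)$.

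Obtain $Z'$ from $Z$ by deleting the part of $Y$ over the zero covectors. By (7), the Thom image of this class extends to some $\hat x\in K_\Gamma(Z')$. For $g\in\Sigma'$ the manifold $Z'^g$ is oriented as before, since no gluing now takes place over isolated fixed points.

**Theorem 3.** *There is $\chi\in R(G)$ such that, for all $g\in\Sigma'$,*
$$\eta_g(A)=\chi(g)+\frac1{2\det(1-g|U/U^g)}\int_{Z'^g}\operatorname{ch}_g\hat x+\frac12\sum_{y\in I}\frac{\operatorname{tr}(g|E_y)}{\det(1-g|T_yM)},\tag{12}$$
*where $I$ is the set of isolated fixed points of $g$.*

*Proof.* a) At $y\in I$ and $h=0$, the map (6) is triangular with respect to the grading, with diagonal part $g^{-1}-1$. The proof of Lemma 2 therefore gives (4) with the additional constant term
$$2\sum_{y\in I}\frac{\operatorname{tr}\,g\pi_y(f)}{\det(1-g|T_yM)}.\tag{13}$$
This vanishes for $f\in B^I$. It also vanishes for the logarithmic derivatives in the definition of $\tau_g$, since $\pi_y$ is invariant under rescaling. So the proof of Proposition 1 defines $\tau_g$ on $K_1^H(B^I)$.

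In Lemma 1 we can arrange $w\in B^M$. For this, replace $b$ by $b+b'w$, where $b'$ is a fixed smooth invariant function with $\pi_y(b')=-i$ for all $y$. The factors $1-w$ are then contractible within $1+B^M$, and the same proof gives
$$\tau_g[u]=\eta_g(A)+\eta_g(-A^2).$$

By the Mellin transform, $\eta_g(-A^2)$ equals $\operatorname{tr}(g|\ker A)$ minus half the constant term of $\operatorname{Tr}g(1+h^{2m}A^2)^{-1}$. Apply (13) to $(\mathbb A\pm i)^{-1}$. This shows that the constant term is the sum over $I$ in (12). It remains to identify $\tau_g$ with the integral term.

b) Write $\mathcal E_a\to\mathcal D_a$ and $\mathcal E_t\to\mathcal D_t$ for the extensions used in Proposition 2 and Theorem 1. A superscript $S$ denotes the ideal vanishing in the trivial representations, or at the zero covectors, over $S$. We need a comparison of the two extensions that respects these ideals.

Pull the first extension back to the deformation algebra of Lemma 3. This does not change $K$-groups. The quotients are now related by $\mathrm{ev}_0$ and a Thom class, both of which respect the ideals.

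Replace each $\mathcal E$ and $\mathcal D$ by the $C[0,1]$-algebra of its paths that start in the ideal indexed by $S$. Complete the resulting square to a morphism of triangles in the equivariant Kasparov category over $[0,1]$, which is also triangulated [17]. Its fibre at $0$ gives a map
$$\Phi^S:K_0(\mathcal E_a^S)\to K_0(\mathcal E_t^S)$$
of equivariant groups, compatible with (7).

Over $[0,1)$, the path algebras are the mapping cones of $\mathcal E^S\subset\mathcal E$ and $\mathcal D^S\subset\mathcal D$. Both have $K_0$-group $K^0(S)$, and evaluation at $0$ is the boundary map. Hence $\Phi^S$ also commutes with the boundary maps from $K^0(S)$. Construct $\Phi^M$ once for $\Gamma$, and $\Phi^I$ for each $H\times\mathbb Z_2$.

c) The algebras $\mathcal D^I$ are negligible at $g$, by the proof of Proposition 2. By uniqueness, $\tau_g$ and the integral term correspond under $\Phi^I$. In particular, they agree on the boundaries of classes from $K^0(I)$.

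On $K_0(\mathcal E^M)$, the two functionals therefore agree under $\Phi^M$ on the boundaries of classes from $K^0(M)$, as well as on $R(H)$. After localization these elements generate the whole group. Indeed, the quotient embeds in $K^1_{H\times\mathbb Z_2}(T^*M)$, which localizes to zero because isolated points contribute only to $K^0$.

So the functionals agree everywhere. Finally, $\Phi^M[u]$ differs from $\hat x$ by an element of $R(G)$ that does not depend on $g$. ∎

**Corollary 3.** *Fix $g$ and the parity of $m$. The value $\eta_g(A)$, modulo values of virtual characters, is determined by the principal symbol for all invariant elliptic self-adjoint differential operators of that parity if and only if $m+\dim F$ is odd for every component $F\subset M^g$ of positive dimension. It is then given by (9) or (12).*

For nontrivial filtrations we have proved only the sufficiency of the corresponding condition.

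## 7. Examples

**1.** The η-invariant of the $pin^c$ Dirac operator on $\mathbb{RP}^{2k}$ has order $2^{k+1}$ modulo $\mathbb Z$ [10, 20]. Take its product with the Dolbeault operator on $S^2$, with the circle rotating the sphere. This leaves the invariant unchanged and gives $\dim M/G=2k+1$. Thus the denominator in Theorem 2 is attained for every value of $\dim M/G$.

**2.** Let the circle act on itself, and let $A=-i\,d/d\varphi$. Then $\Sigma=G\setminus\{1\}$. If $g$ multiplies $e^{i\varphi}$ by $z$, then $\eta_g(A)=1/(1-z)$. So under the weaker hypothesis of Theorem 1 the invariant need not lie in $R(G)\otimes\mathbb Q$.

**3.** By (1), an elliptic operator with parity conditions on an orientable manifold has $2\eta\in\mathbb Z$. For Rockland operators the denominators are unbounded.

**Proposition 5.** *For every $k\ge2$ there is a self-adjoint Rockland differential operator, with $m+Q$ odd, on a closed orientable manifold of dimension $2k+2$, whose η-invariant has order $2^k$ modulo $\mathbb Z$.*

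*Proof.* On $M_0=\mathbb{RP}^{2k}\times S^1$ there is an elliptic operator $A_0$ of even order whose η-invariant has order $2^k$ [20, §6]. Let $\Lambda_0$ be the orientation bundle of $M_0$, and let $M$ be the circle bundle of $\Lambda_0\oplus\mathbb R$. Its vertical tangent bundle is the pull-back of $\Lambda_0$, so $M$ is orientable.

Let $T^1=0$, let $T^2$ be vertical, and let $T^3=TM$. The groups $\mathcal T_xM$ are abelian, and $Q=6k+5$ is odd. Write covectors as $(\xi_2,\xi_3)$ according to their weights.

The summand $\mathbb R$ gives a section $s:M_0\to M$. The direct image $s_!$ is $\mathbb Z_2$-equivariant and commutes with $p_!$. By naturality, $x=s_![\sigma(A_0)]$ satisfies $d(x)=\{\eta(A_0)\}$. It remains to realize $x$ by a differential operator.

The class $[\sigma(A_0)]$ comes from the complement of the zero section. Hence $x$ comes from $K^1_{\mathbb Z_2}(\{\xi_3\ne0\})=K^0(\Omega)$, where
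$$\Omega=\{|\xi_2|^6+|\xi_3|^4=1,\ \xi_3\ne0\}/(\xi_3\sim-\xi_3).$$
Represent it by the difference of a matrix projection $p$, constant outside a compact subset of $\Omega$, and its value at infinity. Constant projections give zero symbol classes, so the Hermitian symbol $2p-1$ has class $x$.

The monomials $\xi_3^{\otimes4}$ and $\xi_2^3\,\xi_3^{\otimes2}$ have weight $12$. With smooth coefficients, they separate the points of $\Omega$ from each other and from the set $\xi_3=0$. By the Stone–Weierstrass theorem, $2p-1$ is uniformly approximated by Hermitian polynomials whose terms have weights divisible by $12$. Multiplying the terms by powers of $|\xi_2|^6+|\xi_3|^4$ makes such a polynomial homogeneous.

A formally self-adjoint operator $A$ with this principal symbol is Rockland, has even order, and has symbol class $x$. By Proposition 2, $\{\eta(A)\}=\{\eta(A_0)\}$. ∎
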